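\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newcommand{\NP}{{\sf NP}}
\newcommand{\coNP}{{\sf coNP}}
\newcommand{\APX}{{\sf APX}}
\newcommand{\PP}{{\sf P}}
\newcommand{\tough}{\textsc{Toughness}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\vc}{vc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{On the Complexity of Toughness\\ in Cocomparability Graphs and AT-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is $t$-tough if every set whose deletion leaves $c\geq 2$ components has at least $tc$ vertices. The toughness $\tau(G)$ is the largest such $t$. Given an $n$-vertex graph $G$ and a rational $t>0$, the \tough{} problem asks whether $G$ is $t$-tough. Since 1997 it has been known to be polynomial on cocomparability graphs of bounded dimension with a given model, and on all cocomparability graphs when $t=1$. We settle its complexity on cocomparability graphs and on the larger class of AT-free graphs. We show that:
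\begin{enumerate}[(1)]
\item \tough{} is \coNP-complete on cocomparability graphs;
\item it can be solved in $2^{O(t)}n^{O(1)}$ time on AT-free graphs, and on every class of bounded asteroidal number;
\item under the Exponential Time Hypothesis, it has no $2^{o(t)}n^{O(1)}$-time algorithm, even on cocomparability graphs;
\item the toughness of an AT-free graph can be approximated within a factor $1+\varepsilon$ in $n^{O(1/\varepsilon)}$ time.
\end{enumerate}
By (2), $t$-tough AT-free graphs can be recognized in polynomial time for every fixed $t$, whereas on general graphs this is \coNP-complete for every fixed $t$. Result (4) does not extend to asteroidal number three, where toughness is \APX-hard.
\end{abstract}

\section{Introduction}

Vulnerability measures compare the number of vertices removed from a graph with the damage that their removal causes. When the damage is the number of resulting components, one obtains the \emph{toughness}
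\[
\tau(G)=\min\Bigl\{\frac{|S|}{c(G-S)} \Bigm| S\subseteq V(G),\ c(G-S)\geq 2\Bigr\},
\]
where $c(G-S)$ counts the components of $G-S$. Chv\'atal~\cite{Chv} introduced this parameter in 1973 in connection with Hamilton cycles. Its structural theory is surveyed by Bauer, Broersma, and Schmeichel~\cite{BBS}. Our concern is how hard it is to compute.

Bauer, Hakimi, and Schmeichel~\cite{BHS} proved that recognizing $t$-tough graphs is \coNP-complete for every fixed rational $t>0$. For $t\leq 1$ this remains true on bipartite graphs~\cite{KLM,KV}. Polynomial-time algorithms are known for claw-free graphs~\cite{MS}, split graphs~\cite{Woe}, and $2K_2$-free graphs~\cite{BPP}. Kratsch, Kloks, and M\"uller~\cite{KKM} obtained such algorithms for interval graphs, permutation graphs, and trapezoid graphs, all of which are cocomparability graphs. Their method also handles cocomparability graphs of dimension $d$ in $n^{O(d)}$ time, if an intersection model is supplied.

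Without a bound on the dimension, much less is known. Deogun, Kratsch, and Steiner~\cite{DKS} showed that a cocomparability graph on at least three vertices is $1$-tough exactly when it is hamiltonian, which can be tested in polynomial time~\cite{DS}. To our knowledge, the complexity of computing the toughness of a cocomparability graph has remained open since these papers, and so has the recognition of $t$-tough cocomparability graphs for any fixed $t>1$. For vertex integrity, another measure treated in~\cite{KKM}, Drange, Dregi, and van 't Hof~\cite{DDH} proved \NP-completeness on co-bipartite graphs. No such result can hold for toughness unless $\PP=\NP$, because the toughness of a non-complete co-bipartite graph is half its connectivity.

\medskip\noindent
{\bf Our Contribution.}
In Section~\ref{s-cocomp} we prove that \tough{} is \coNP-complete on cocomparability graphs. The reduction uses a long sequence of cliques in which only consecutive cliques are joined by edges.

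The threshold $t$ in this reduction grows with the input, and Section~\ref{s-an} shows that this is unavoidable. On graphs of bounded asteroidal number, we compute $\tau=\tau(G)$ in $2^{O(\tau)}n^{O(1)}$ time, without any model of the graph. The main point is that a component left by an optimal set may have many neighbors, but all except $O(\tau)$ of them are determined by a constant number of vertices. A bounded search tree finds the remaining ones. This yields a short list of candidate components, and we choose among them using the independent packing method of Cameron and Hell~\cite{CH}. The dependence on $\tau$ is optimal under the Exponential Time Hypothesis (ETH).

In Section~\ref{s-at} we construct a different list of candidates and obtain a polynomial-time approximation scheme (PTAS) on AT-free graphs, that is, on graphs of asteroidal number at most two. We then show that there is no PTAS for asteroidal number three unless $\PP=\NP$. Table~\ref{tab} summarizes the results.

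\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & fixed $t$ & $t$ in the input & approximating $\tau$\\
\hline
general & \coNP c~\cite{BHS} & \coNP c~\cite{BHS} & --\\
asteroidal number $\leq a$, fixed $a\geq 3$ & \PP & \coNP c & \APX-hard\\
AT-free & \PP & \coNP c & PTAS\\
cocomparability & \PP & \coNP c & PTAS\\
bounded dimension, model given & \PP~\cite{KKM} & \PP~\cite{KKM} & exact~\cite{KKM}\\
\hline
\end{tabular}
\caption{The complexity of toughness. Entries without a citation are proved below.}
\label{tab}
\end{table}

\section{Preliminaries}

We work with finite simple graphs and write $n=|V(G)|$ and $[h]=\{1,\ldots,h\}$. For $W\subseteq V(G)$, the set $N(W)$ consists of the vertices outside $W$ that have a neighbor in $W$, and $N[W]=N(W)\cup W$. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. We identify components with their vertex sets. The size of a minimum vertex cover of a graph $H$ is $\vc(H)$.

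A \emph{cutset} is a set $S$ with $c(G-S)\geq 2$, and its \emph{ratio} is $|S|/c(G-S)$. A \emph{tough set} is a cutset of ratio $\tau(G)$. Complete graphs have toughness $\infty$, and our algorithms assume that the input is not complete. We study the following problem.

\medskip
\indent \tough\\
\indent \emph{Instance:} A graph $G$ and a rational number $t>0$.\\
\indent \emph{Question:} Is $\tau(G)\geq t$?
\medskip

For an independent set $I$, let $L(I)$ be the set of vertices with at least two neighbors in $I$. If the vertices of $I$ lie in distinct components of $G-S$, then $L(I)\subseteq S$.

A \emph{cocomparability graph} is a graph whose vertices can be partially ordered so that two distinct vertices are adjacent exactly when they are incomparable. An independent set $A$ is \emph{asteroidal} if, for each $x\in A$, all of $A\setminus\{x\}$ lies in one component of $G-N[x]$. The \emph{asteroidal number} of $G$ is the largest size of such a set. It does not increase when vertices are deleted. An asteroidal set of size three is an \emph{asteroidal triple}, and a graph without one is \emph{AT-free}. Cocomparability graphs are AT-free~\cite{GMT}. We use two known results about these notions.

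\begin{theorem}[Broersma, Kloks, Kratsch, and M\"uller~\cite{BKKM}]\label{t-mwis}
For every fixed $a$, an independent set of maximum weight can be found in polynomial time in graphs of asteroidal number at most $a$.
\end{theorem}

\begin{theorem}[Tucker~\cite{Tuc}]\label{t-tucker}
Let $\Gamma$ be a bipartite graph with classes $P$ and $Q$. There is a linear order of $P$ in which the neighbors of each vertex of $Q$ are consecutive if and only if $P$ contains no asteroidal triple of $\Gamma$.
\end{theorem}

The ETH asserts that, for some $\delta>0$, $3$-SAT with $h$ variables cannot be solved in $O(2^{\delta h})$ time. It implies that \textsc{Vertex Cover} on $h$-vertex graphs cannot be solved in $2^{o(h)}$ time~\cite{IPZ}.

\section{Cocomparability Graphs}\label{s-cocomp}

We reduce from \textsc{Vertex Cover}. Let $H$ be a graph with vertex set $[h]$ and edges $e_1,\ldots,e_m$, where $m\geq 1$. We first build a graph $G_0$. For each $j\in[m]$, create
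\begin{itemize}
\item for each endpoint $p\in e_j$, a set $B_j^p=\{y^p_{j,i}\mid i\in[h]\setminus\{p\}\}$ and a set $D_j^p$ of $h$ vertices;
\item a set $X_j=\{x_{j,i}\mid i\in[h]\}$ if $j<m$, while $X_m=\emptyset$;
\item a vertex $s_j$.
\end{itemize}
If $e_j=\{p,q\}$, put $B_j=B_j^p\cup B_j^q$ and $A_j=X_j\cup D_j^p\cup D_j^q\cup\{s_j\}$. The sets
\[
B_1,A_1,B_2,A_2,\ldots,B_m,A_m,
\]
in this order, are the \emph{layers} of $G_0$. Make each layer a clique. In addition, make $y^p_{j,i}$ adjacent to every vertex of $D_j^p$, and to $x_{j-1,i}$ and $x_{j,i}$ whenever these exist. There are no other edges.

Write $u<v$ if $u$ lies in an earlier layer than $v$ and is not adjacent to $v$. If $u<v<w$, then $u$ and $w$ are at least two layers apart, so $u<w$. Hence $G_0$ is a cocomparability graph.

Informally, a good cutset keeps vertices from just one half of each $B_j$, and so selects an endpoint of $e_j$. The vertices with second index $i$ charge one unit if $i$ is ever selected, regardless of how often. Put
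\[
t=3h,\qquad b=m(3h-2)-h,\qquad f(S)=|S|-t\cdot c(G_0-S).
\]

\begin{lemma}\label{l-gadget}
The minimum of $f(S)$ over all $S\subseteq V(G_0)$ is $b+\vc(H)-2mt$, and it is attained by a set $S$ with $c(G_0-S)=2m$.
\end{lemma}

\begin{proof}
Call the vertices outside $S$ \emph{survivors}, and call two consecutive layers \emph{joined} if there is an edge between their survivors. Since layers are cliques and all other edges run between consecutive layers, $c(G_0-S)$ is the number of layers with a survivor minus the number of joined pairs.

Let $S$ minimize $f$. Every $s_j$ survives: its neighborhood is a clique, so removing it from $S$ would not decrease the number of components. (The same observation is used for vertex integrity in~\cite{DDH}.)

Suppose that some $B_j$ has no survivor or is joined to another layer. Choose $y\in B_j$ and let $S'=(S\cup N(y))\setminus\{y\}$. The vertex $y$ has degree at most $(2h-3)+h+2=3h-1$, so $|S'|<|S|+t$. No layer loses its last survivor, because the vertices $s_{j'}$ are kept. No new pair becomes joined, and $B_j$ now has a survivor and is joined to no layer. Thus $c(G_0-S')>c(G_0-S)$ and $f(S')<f(S)$, a contradiction. It follows that every layer has a survivor, no pair is joined, and $c(G_0-S)=2m$.

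Let $e_j=\{p,q\}$. If both $B_j^p$ and $B_j^q$ have survivors, then $D_j^q\subseteq S$. The set $(S\cup B_j^q)\setminus D_j^q$ is then smaller than $S$ and still leaves $2m$ components, a contradiction. So we can write $e_j=\{p_j,q_j\}$, where $B_j^{p_j}$ has a survivor and $B_j^{q_j}$ does not. The set $C=\{p_1,\ldots,p_m\}$ is a vertex cover of $H$, and $S$ contains
\[
R=\bigcup_{j=1}^m\bigl(B_j^{q_j}\cup D_j^{p_j}\bigr),\qquad\text{where } |R|=m(2h-1).
\]
For $i\in[h]$, let $r_i=|\{j\mid p_j=i\}|$ and
\[
Q_i=\{x_{j,i}\mid j<m\}\cup\{y^{p_j}_{j,i}\mid p_j\neq i\}.
\]
These sets are disjoint from each other and from $R$, and $|Q_i|=2m-1-r_i$. Each layer contains at most one vertex of $Q_i$, so the survivors in $Q_i$ are independent.

If $i\notin C$, then $Q_i$ induces a path on $2m-1$ vertices, and hence $|S\cap Q_i|\geq m-1$. If $i\in C$, fix $j_0$ with $p_{j_0}=i$. Match each vertex $y^{p_j}_{j,i}$ of $Q_i$ to $x_{j,i}$ if $j<j_0$, and to $x_{j-1,i}$ if $j>j_0$. This matching has $m-r_i$ edges, so $|S\cap Q_i|\geq m-r_i$. Since $\sum_i r_i=m$, we obtain
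\begin{equation}\label{e-count}
|S|\geq m(2h-1)+hm-m-(h-|C|)=b+|C|.
\end{equation}
Therefore $f(S)\geq b+\vc(H)-2mt$.

For the converse, choose each $p_j\in e_j$ from one fixed minimum vertex cover, and define $q_j$, $C$, $R$, and $Q_i$ as above. Then $|C|=\vc(H)<h$. Let $S$ consist of $R$, the $y$-vertices of $Q_i$ for $i\in C$, and the $x$-vertices of $Q_i$ for $i\notin C$. Equality holds in~\eqref{e-count}, and no two layers are joined. The layer $A_j$ keeps $s_j$, and $B_j$ keeps $y^{p_j}_{j,i}$ for every $i\notin C$. Hence $c(G_0-S)=2m$, as required.
\end{proof}

\begin{theorem}\label{t-hard}
\tough{} is \coNP-complete on cocomparability graphs.
\end{theorem}

\begin{proof}
A cutset of ratio less than $t$ certifies a no-instance, so the problem is in \coNP. Let $(H,k)$ be an instance of \textsc{Vertex Cover} with $H$ as above and $0\leq k<h$. Obtain $G$ from $G_0$ by adding a set $U$ of
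\[
2mt-b-k-1=m(3h+2)+h-k-1
\]
vertices, each adjacent to all other vertices. Making them incomparable to everything else shows that $G$ is a cocomparability graph.

The cutsets of $G$ are the sets $U\cup S$ with $S$ a cutset of $G_0$. By Lemma~\ref{l-gadget} and $2m\geq 2$, the minimum of $|S'|-t\cdot c(G-S')$ over the cutsets $S'$ of $G$ is
\[
|U|+b+\vc(H)-2mt=\vc(H)-k-1.
\]
So $\tau(G)<t$ if and only if $\vc(H)\leq k$.
\end{proof}

\section{Graphs of Bounded Asteroidal Number}\label{s-an}

Throughout this section, $a\geq 2$ is fixed and $G$ has asteroidal number at most $a$. For a family $\cF$ of connected sets, an \emph{$\cF$-cutset} is a cutset $S$ such that every component of $G-S$ belongs to $\cF$. Our first lemma reduces the problem to finding a suitable family. The auxiliary graph in its proof is that of Cameron and Hell~\cite{CH}.

\begin{lemma}\label{l-pack}
Given $G$ and $\cF$, we can find an $\cF$-cutset of minimum ratio, or decide that there is no $\cF$-cutset, in time polynomial in $n+|\cF|$.
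\end{lemma}

\begin{proof}
Let $G_\cF$ be the graph on $\cF$ in which two sets are adjacent if they intersect or are joined by an edge of $G$. Suppose that $\{W_1,\ldots,W_r\}$ is asteroidal in $G_\cF$, and pick $x_i\in W_i$. For each $i$, the sets $W_j$ with $j\neq i$ lie in one component of $G_\cF-N[W_i]$. The union of the members of that component is connected in $G$ and avoids $N_G[x_i]$. Thus $\{x_1,\ldots,x_r\}$ is asteroidal in $G$, and so $G_\cF$ has asteroidal number at most $a$.

The independent sets of size at least two in $G_\cF$ are exactly the sets of components of $G-S$ for the $\cF$-cutsets $S$. For integers $0\leq p\leq n$ and $1\leq q\leq n$, give each $W\in\cF$ the weight $q|W|+p$. The independent set corresponding to $S$ has weight $q(n-|S|)+p\cdot c(G-S)$. This is at least $qn$ exactly when the ratio of $S$ is at most $p/q$. We find a heaviest independent set of size at least two by trying every non-adjacent pair and applying Theorem~\ref{t-mwis} to its common non-neighbors. It remains to try all $p$ and $q$.
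\end{proof}

Given a cutset $S$ and a vertex $u\in S$, let $\cE(u)$ be the set of components of $G-S$ in which $u$ has a neighbor. The next lemma holds in every graph.

\begin{lemma}\label{l-tough}
Let $S$ be a tough set of $G$ and let $\tau=\tau(G)$.
\begin{enumerate}[(i)]
\item For every non-empty set $\cC$ of components of $G-S$, at most $\tau|\cC|$ vertices $u\in S$ satisfy $\cE(u)\subseteq\cC$.
\item Every $u\in S$ satisfies $|\cE(u)|\geq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=c(G-S)$ and $Z=\{u\in S\mid \cE(u)\subseteq\cC\}$. If $|\cC|=c$, then $|Z|=|S|=\tau|\cC|$. Otherwise, the components outside $\cC$ remain components of $G-(S\setminus Z)$, and this graph has at least one further component. So $S\setminus Z$ is a cutset, and $|S|-|Z|\geq\tau(c-|\cC|+1)$. Hence $|Z|\leq\tau(|\cC|-1)$. This proves (i), and the case $|\cC|=1$ gives (ii).
\end{proof}

We now show that a few vertices determine most of the neighborhood of a component. Put $\ell=a^2+a+1$.

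\begin{lemma}\label{l-few}
Let $S$ be a tough set of $G$ and let $W$ be a component of $G-S$.
\begin{enumerate}[(i)]
\item There is a set $\cR_1$ of at most $a$ other components of $G-S$ such that every vertex of $N(W)$ has a neighbor in a member of $\cR_1$.
\item There is an independent set $I$ with $|I|\leq\ell$, $L(I)\subseteq S$, and $|N(W)\setminus L(I)|\leq\ell\cdot\tau(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cD_1$ be the set of components of $G-S$ other than $W$. For $i=1,\ldots,a+1$, choose an inclusion-minimal set $\cR_i\subseteq\cD_i$ such that, for every $u\in N(W)$,
\[
\cE(u)\cap\cD_i\neq\emptyset\quad\Longrightarrow\quad\cE(u)\cap\cR_i\neq\emptyset,
\]
and put $\cD_{i+1}=\cD_i\setminus\cR_i$.

By minimality, each $C\in\cR_i$ has a vertex $u_C\in N(W)$ with $\cE(u_C)\cap\cR_i=\{C\}$. Pick $x_C\in C$. The union of $W$ and the sets $C'\cup\{u_{C'}\}$ for $C'\in\cR_i\setminus\{C\}$ is connected and avoids $N[x_C]$. Hence $\{x_C\mid C\in\cR_i\}$ is asteroidal, and $|\cR_i|\leq a$. Together with Lemma~\ref{l-tough}(ii), this proves (i).

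Let $\cC=\{W\}\cup\cR_1\cup\cdots\cup\cR_{a+1}$, and let $I$ consist of one vertex from each member of $\cC$. Then $|I|=|\cC|\leq\ell$ and $L(I)\subseteq S$. Consider a vertex $u\in N(W)$ with $\cE(u)\not\subseteq\cC$. The set $\cE(u)$ meets every $\cD_i$, and therefore every $\cR_i$. Since it also contains $W$, it contains at least $a+2$ members of $\cC$.

Let $A$ be the set of vertices of $I$ that lie in a member of $\cE(u)$ but are not adjacent to $u$. For $x\in A$, the vertex $u$ and the components containing the other vertices of $A$ form a connected set that avoids $N[x]$. So $A$ is asteroidal and $|A|\leq a$. Hence $u$ has at least two neighbors in $I$.

Consequently, every $u\in N(W)\setminus L(I)$ satisfies $\cE(u)\subseteq\cC$, and (ii) follows from Lemma~\ref{l-tough}(i).
\end{proof}

Guessing the remaining neighbors of $W$ would already give an $n^{O(t)}$-time algorithm. The following lemma lets us find them faster. Call a path \emph{short} if it has at most $4a-3$ inner vertices.

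\begin{lemma}\label{l-short}
Let $A$ and $B$ be disjoint connected sets with no edge between them. There are $x\in A$ and $y\in B$ such that every $u\in N(A)\cap N(B)$ lies on a short $x$--$y$ path in $G[A\cup B\cup\{u\}]$.
\end{lemma}

\begin{proof}
An induced cycle on at least $2a+2$ vertices contains $a+1$ pairwise non-adjacent vertices, and these form an asteroidal set. So every induced cycle of $G$ has length at most $2a+1$.

Let $T=N(A)\cap N(B)$, and let $D\subseteq A$ be an inclusion-minimal connected set in which every vertex of $T$ has a neighbor. Let $d$ be the diameter of $G[D]$. We claim that $d\leq 2a-2$.

Assume $d\geq 1$, and let $z,z'$ be at distance $d$ in $G[D]$. Both $D\setminus\{z\}$ and $D\setminus\{z'\}$ are connected. By minimality, there are $u,u'\in T$ whose only neighbors in $D$ are $z$ and $z'$, respectively. Take a shortest $z$--$z'$ path in $G[D]$, a shortest $u$--$u'$ path in $G[B\cup\{u,u'\}]$, and the edges $zu$ and $z'u'$. They form an induced cycle of length at least $d+3$, which proves the claim.

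Fix $x\in D$. Every $u\in T$ is at distance at most $2a-1$ from $x$ in $G[A\cup\{u\}]$. Choose $y\in B$ symmetrically. Concatenating the two paths at $u$ gives a path of length at most $4a-2$.
\end{proof}

\begin{theorem}\label{t-fpt}
For every fixed $a$, \tough{} can be solved in $2^{O(t)}n^{O(1)}$ time on graphs of asteroidal number at most $a$. On these graphs, $\tau=\tau(G)$ and a tough set can be computed in $2^{O(\tau)}n^{O(1)}$ time.
\end{theorem}

\begin{proof}
For an integer $t\geq 1$, we construct a family $\cF_t$ such that, if $\tau\leq t$, then every tough set is an $\cF_t$-cutset. We branch on small connected subgraphs, as is done for component order connectivity in~\cite{DDH}; here the subgraphs are short paths.

For every independent set $I$ with $|I|\leq\ell$ and every list of at most $a$ pairs of vertices, run the following procedure, starting from $Y=\emptyset$.
\begin{itemize}
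\item If no listed pair is joined by a short path in $G-L(I)-Y$, add all components of this graph to $\cF_t$ and stop.
\item Otherwise, choose one such path. If $|Y|=\ell t$, stop. If $|Y|<\ell t$, recurse with $Y\cup\{u\}$ for each inner vertex $u$ of the path.
\end{itemize}
There are $n^{O(a^2)}$ initial choices. Each search tree has depth at most $\ell t$, and each of its nodes has at most $4a-3$ children. So $\cF_t$ has size $2^{O(t)}n^{O(1)}$ and is constructed within the same bound.

Suppose that $\tau\leq t$. Let $S$ be a tough set and $W$ a component of $G-S$. Take $\cR_1$ and $I$ from Lemma~\ref{l-few}, and put $Z=N(W)\setminus L(I)$, so that $|Z|\leq\ell t$. For each $C\in\cR_1$, apply Lemma~\ref{l-short} to $W$ and $C$ to obtain $x_C\in W$ and $y_C\in C$. Consider the run with this set $I$ and the pairs $(x_C,y_C)$.

Suppose that at some node we have $Y\subseteq Z$ and a path from $x_C$ to $y_C$ is chosen. The first vertex of the path outside $W$ belongs to $N(W)$ and not to $L(I)\cup Y$, so it belongs to $Z\setminus Y$. It is an inner vertex, because $y_C\notin S$. Hence $|Y|<\ell t$, and some child again satisfies $Y\subseteq Z$. Following such children from the root, we reach a node at which $Y\subseteq Z$ and no listed pair is joined by a short path.

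Every $u\in Z$ lies on a short path between a listed pair whose only vertex in $S$ is $u$. This path meets $L(I)\cup Y\subseteq S$, and $u\notin L(I)$, so $u\in Y$. Thus $N(W)\subseteq L(I)\cup Y\subseteq S$. It follows that $W$ is a component of $G-L(I)-Y$, and so $W\in\cF_t$.

For rational $t>0$, we therefore have $\tau<t$ if and only if some $\cF_{\lceil t\rceil}$-cutset has ratio less than $t$. This is decided by Lemma~\ref{l-pack}. To compute $\tau$, try $t=1,2,\ldots$ until the best $\cF_t$-cutset has ratio at most $t$. This first happens at $t=\max\{1,\lceil\tau\rceil\}$, and the cutset found then is a tough set.
\end{proof}

The reduction of Section~\ref{s-cocomp} gives a matching lower bound.

\begin{theorem}\label{t-eth}
Assuming the ETH, on cocomparability graphs \tough{} cannot be solved in $2^{o(t)}n^{O(1)}$ time, and the toughness $\tau$ cannot be computed in $2^{o(\tau)}n^{O(1)}$ time.
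\end{theorem}

\begin{proof}
The instance in the proof of Theorem~\ref{t-hard} has $h^{O(1)}$ vertices and $t=3h$. The cutset obtained from Lemma~\ref{l-gadget} shows that $\tau(G)\leq t+(\vc(H)-k-1)/(2m)\leq 4h$. Either algorithm would thus solve \textsc{Vertex Cover} in $2^{o(h)}$ time.
\end{proof}

\section{AT-Free Graphs}\label{s-at}

Our approximation scheme combines Lemma~\ref{l-pack} with a shifting argument in the style of Baker~\cite{Bak}. The linear structure needed for shifting comes from Tucker's theorem.

\begin{lemma}\label{l-order}
Every independent set $I$ of an AT-free graph $G$ has an ordering $v_1,\ldots,v_c$ such that, for every connected set $Y$, the set
\[
\sigma(Y)=\{i\mid Y\cap N[v_i]\neq\emptyset\}
\]
is a (possibly empty) interval of integers.
\end{lemma}

\begin{proof}
Form a bipartite graph $\Gamma$ between $I$ and the family of all connected sets of $G$, joining $v$ to $Y$ if $Y$ meets $N_G[v]$. Let $x,y,z\in I$, and consider an $x$--$y$ path in $\Gamma$ that avoids $N_\Gamma[z]$. The vertices of $I$ on this path, together with the union of the connected sets on it, form a connected set of $G$ that avoids $N_G[z]$. So an asteroidal triple of $\Gamma$ inside $I$ would be an asteroidal triple of $G$. The lemma follows from Theorem~\ref{t-tucker}.
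\end{proof}

Fix an integer $k\geq 2$. A \emph{frame} is a sequence $\varphi=(x;w_1,\ldots,w_s;y)$ of distinct, pairwise non-adjacent vertices with $1\leq s\leq k$, in which $x$, $y$, or both may be absent. Delete $N[x]$, $N[y]$, and $L(\{w_1,\ldots,w_s\})$ from $G$, and let $G_\varphi$ consist of the remaining components that contain some $w_i$. Let $X_\varphi$ be a smallest subset of $V(G_\varphi)\setminus\{w_1,\ldots,w_s\}$ that meets every path of $G_\varphi$ from a vertex $w_i$ with $i$ odd to a vertex $w_j$ with $j$ even. Such a set exists because the $w_i$ are pairwise non-adjacent. We fix one for each frame by a maximum flow computation.

Let $\cF^*_k$ be the family of all components of all graphs
\[
G-L(I')-X_{\varphi_1}-\cdots-X_{\varphi_q},
\]
where $I'$ is an independent set of size at most six and $\varphi_1,\ldots,\varphi_q$ are at most four frames. This family can be constructed in $n^{O(k)}$ time.

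\begin{lemma}\label{l-shift}
Every non-complete AT-free graph $G$ has an $\cF^*_k$-cutset of ratio at most $\frac{k}{k-1}\tau(G)$.
\end{lemma}

\begin{proof}
Let $S$ be a tough set, and let $I=\{v_1,\ldots,v_c\}$ contain one vertex from each component of $G-S$, ordered as in Lemma~\ref{l-order}. Put $L=L(I)\subseteq S$. Every vertex $u\notin L$ satisfies $|\sigma(\{u\})|\leq 1$. We say that $u$ has \emph{label} $i$ if $\sigma(\{u\})=\{i\}$, and is \emph{unlabeled} if this set is empty. An \emph{$i$-link} is a path $v_i,u_1,\ldots,u_r,v_{i+1}$ in $G-L$ such that $u_1$ has label $i$, $u_r$ has label $i+1$, and the other inner vertices are unlabeled.

\medskip\noindent
\emph{Claim 1. If $P$ is a path in $G-L$ from $v_\alpha$ to $v_\beta$ and $\alpha\leq i<\beta$, then some $i$-link has all its inner vertices on $P$.}

\smallskip
List the labeled vertices in their order along $P$. Two successive ones, together with the unlabeled vertices between them, form a connected set. So their labels differ by at most one. Hence there are successive vertices $u,u'$ with labels $i$ and $i+1$. We have $u\neq v_i$, since otherwise the next vertex of $P$ would also have label $i$. Similarly, $u'\neq v_{i+1}$. Extending the subpath from $u$ to $u'$ by $v_i$ and $v_{i+1}$ gives the link.

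\medskip\noindent
\emph{Claim 2. If $j\geq i+2$, then every $i$-link is vertex-disjoint from every $j$-link.}

\smallskip
A common vertex $z$ would be unlabeled. The part of the $i$-link from $v_i$ to $z$ and the part of the $j$-link from $z$ to $v_{j+1}$ would then form a connected set $Y$ with $\sigma(Y)=\{i,j+1\}$. This is not an interval.

\medskip
We now construct the cutset. Choose a residue class modulo $k$ that contains at most $(c-1)/k$ elements of $[c-1]$, and call these elements \emph{breaks}. Cutting $[c]$ after each break partitions it into intervals of size at most $k$, called \emph{blocks}. For a block $J=\{p,\ldots,q\}$, let $G_J$ and $X_J$ be the graph and the set associated with the frame $(v_{p-1};v_p,\ldots,v_q;v_{q+1})$, where $v_0$ and $v_{c+1}$ are absent. Put
\[
S'=L\cup\bigcup_J X_J.
\]

If $Y$ is a component of $G_J$, then $\sigma(Y)$ is an interval that meets $J$ and contains neither $p-1$ nor $q+1$. So
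\begin{equation}\label{e-local}
\emptyset\neq\sigma(Y)\subseteq J.
\end{equation}
Thus $G_J$ contains no $v_j$ with $j\notin J$, which gives $S'\cap I=\emptyset$. It also contains no vertex of $L$, since by~\eqref{e-local} such a vertex would belong to $L(\{v_p,\ldots,v_q\})$. Say that an $i$-link is \emph{inside} $J$ if $i,i+1\in J$. Every link inside $J$ is a path of $G_J$, and is therefore met by $X_J$.

Let $S_J$ be the set of vertices of $S$ that lie on a link inside $J$. Suppose that $G_J-S_J$ contains a path from $v_\alpha$ to $v_\beta$ with $\alpha<\beta$. By Claim~1, some link inside $J$ avoids $S_J$, and hence avoids $S$. This is impossible, as its ends lie in different components of $G-S$. Thus $|X_J|\leq|S_J|$. The sets $S_J$ avoid $L$, and they are pairwise disjoint by Claim~2. So $|S'|\leq|S|$.

Suppose that $v_\alpha$ and $v_\beta$, with $\alpha<\beta$, lie in one component of $G-S'$. For each $i$ with $\alpha\leq i<\beta$, Claim~1 gives an $i$-link that avoids $S'$, so $i$ is a break. No two consecutive integers are breaks. Hence
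\begin{equation}\label{e-merge}
\beta=\alpha+1\quad\text{and}\quad\alpha\text{ is a break}.
\end{equation}
It follows that $c(G-S')\geq c-(c-1)/k>1$. So $S'$ is a cutset of ratio at most $\frac{k}{k-1}\cdot\frac{|S|}{c}=\frac{k}{k-1}\tau(G)$.

It remains to show that every component $W$ of $G-S'$ belongs to $\cF^*_k$.

\medskip\noindent
\emph{Claim 3. There are a connected set $Y\supseteq W$ and an index $i$ with $\emptyset\neq\sigma(Y)\subseteq\{i,i+1\}$.}

\smallskip
If $j\in\sigma(W)$, then $v_j\in W$, because $v_j\notin S'$. So if $\sigma(W)\neq\emptyset$, we can take $Y=W$ by~\eqref{e-merge}. Otherwise, let $K$ be the component of $G-N[I]$ containing $W$. Suppose that $N(K)\subseteq L$. A component of $G-S$ that meets $K$ would then be contained in $K$, although it contains a vertex of $I$. Hence $K\subseteq S$. But then the vertices of $K$ have all their neighbors in $S$, contrary to Lemma~\ref{l-tough}(ii). So there is a vertex $u\in N(K)\setminus L$. It lies in $N[I]$ and thus has a label, and we take $Y=K\cup\{u\}$.

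\medskip
Let $z\in N(W)$, so that $z\in S'$ and $Y\cup\{z\}$ is connected. Suppose first that $z\in L$. Then $\sigma(\{z\})$ is an interval with at least two elements, and its union with $\sigma(Y)$ is an interval. So it meets $\{i-1,\ldots,i+2\}$ and has at least two elements in $\{i-2,\ldots,i+3\}$. Thus $z\in L(I')$, where $I'=\{v_j\mid j\in[c],\ i-2\leq j\leq i+3\}$.

Suppose next that $z\in X_J$. The union of $Y$ and the component of $G_J$ containing $z$ is connected. By~\eqref{e-local}, the block $J$ meets $\{i-1,\ldots,i+2\}$. At most four blocks do so.

Let $T$ be the union of $L(I')$ and the sets $X_J$ for these blocks. Then $N(W)\subseteq T\subseteq S'$. So $W$ is a component of $G-T$, and $W\in\cF^*_k$.
\end{proof}

\begin{theorem}\label{t-ptas}
Given a non-complete AT-free graph $G$ and $0<\varepsilon\leq 1$, a cutset of ratio at most $(1+\varepsilon)\tau(G)$ can be found in $n^{O(1/\varepsilon)}$ time.
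\end{theorem}

\begin{proof}
Put $k=\lceil 1/\varepsilon\rceil+1$ and apply Lemma~\ref{l-pack} to $\cF^*_k$. The guarantee follows from Lemma~\ref{l-shift}.
\end{proof}

Two distinct positive ratios of cutsets differ by a factor of at least $1+1/n^2$. By Theorem~\ref{t-hard}, the running time therefore cannot be made polynomial in both $n$ and $1/\varepsilon$ unless $\PP=\NP$. Our last result shows that the bound on the asteroidal number cannot be relaxed either. Its proof adapts a construction of Papadopoulos and Tzimas~\cite{PT} for \textsc{Node Multiway Cut}.

\begin{theorem}\label{t-apx}
Finding a cutset of minimum ratio is \APX-hard on graphs of independence number three, and hence on graphs of asteroidal number at most three.
\end{theorem}

\begin{proof}
\textsc{Vertex Cover} is \APX-hard on graphs of maximum degree three~\cite{AK}. Let $H$ be such a graph on $h$ vertices. We may assume that no component of $H$ is $K_1$ or $K_4$. Then $\vc(H)\geq h/4$, and $H$ can be properly $3$-colored in polynomial time by Brooks' theorem~\cite{Lov}. Add one new vertex to each color class and turn each enlarged class into a clique. Then add a set $U$ of $2h$ vertices adjacent to all other vertices. The resulting graph $G$ has independence number three.

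For every vertex cover $C$ of $H$, the set $U\cup C$ is a cutset of ratio $(2h+|C|)/3$. Conversely, a cutset $S$ of ratio $\rho$ contains $U$ and yields a vertex cover of size at most $3\rho-2h$. Indeed, if $c(G-S)=3$, then $S\cap V(H)$ is such a cover. If $c(G-S)=2$, then $\rho\geq h$, and we take $V(H)$. Thus $\tau(G)=(2h+\vc(H))/3$. A cutset of ratio at most $(1+\varepsilon)\tau(G)$ yields a vertex cover of size at most $\vc(H)+\varepsilon(2h+\vc(H))\leq(1+9\varepsilon)\vc(H)$.
\end{proof}

\section{Concluding Remarks}

On cocomparability graphs and AT-free graphs, toughness is \NP-hard to compute, can be computed in time single-exponential in its value, and admits a PTAS. We have not tried to optimize the polynomial factors, which are large. Is there an approximation scheme on these classes with running time $g(\varepsilon)\,n^{O(1)}$ for some function $g$? The partial orders in our reduction have unbounded dimension, as they must in view of~\cite{KKM}. Can the $n^{O(d)}$ running time for dimension $d$ be improved to $g(d)\,n^{O(1)}$?

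\end{document}
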